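\documentclass[onecolumn,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{amsthm,bm,braket}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Feature Maps, Real Pseudo-Entropy, and Kernel Concentration:\\ The IQP Encoding Does Not Concentrate Exponentially}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This manuscript determines when the operator pseudo-entropy of a quantum feature map is real, and settles the hypothesis of Vlasic, Solanki, and Pham that its imaginary part measures concentration. Their sufficient condition for real values is replaced by necessary and sufficient ones, which for Pauli rotations with independent angles form a linear system over $\mathbb F_2$. The hypothesis fails in both directions. The fully entangled IQP (or ZZ) encoding, their example of a concentrated map, has non-real pseudo-entropy almost everywhere. Yet we prove that it is not exponentially concentrated at any fixed number $r$ of layers. For $n$ independent uniform features, and for a wide class of other laws, the mean kernel is at least $cn^{-2\lceil r/2\rceil}$ and the variance is at least inverse polynomial. The best earlier bound on the mean that we know of is $2^{-n}$. For one and two layers we find the exact asymptotics, which for the standard parameters is $9/(\pi^4n^2)$. Open problems are given at the end.
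\end{abstract}

\maketitle

\section{Introduction}

We prove that the fully entangled IQP feature map does not concentrate exponentially, and we characterize the circuits whose operator pseudo-entropy is real. Both questions come from Vlasic, Solanki, and Pham \cite{vsp}. They define the pseudo-entropy $S(U)$ of a unitary and prove that it is real and nonnegative on tensor products of $\mathrm{SU}(2)$ gates. Numerically they find real values for the Amplitude encoding and complex values for IQP. They then hypothesize that small imaginary values exclude exponential concentration, and suggest that large ones signal it.

Our first result is a converse to their proposition. The value $S(LU)$ is real for a positive-measure set of local gates $L$ exactly when $U$ commutes with the spin flip. A related linear test decides the question for Pauli rotations and proves that IQP is non-real at almost every data point.

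Our second and main result concerns the IQP kernel of Havl\'\i\v cek et al.\ \cite{havlicek}, with all pairs of qubits coupled. Thanasilp et al.\ \cite{thanasilp} showed that exponential concentration makes a kernel useless under a polynomial number of measurements, and simulations of ZZ maps have been read as showing this behavior \cite{miroszewski}. The usual remedy is to shrink the bandwidth of the data as $n$ grows \cite{shaydulin,canatar}. At fixed bandwidth, the best lower bound on the mean kernel that we know of is the dimension bound $2^{-n}$, recorded for every number of layers by Toufah, Kadim, and El Hafidi \cite{toufah}. We replace it by a polynomial bound at every fixed depth, and bound the variance as well.

Section \ref{sec:real} derives the reality criteria. Section \ref{sec:maps} shows that no function of the spectrum measures concentration, and then proves the kernel bounds. Section \ref{sec:compare} compares the results with existing methods, and Section \ref{sec:discussion} lists what remains open.

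\section{\label{sec:real}Derivation of the Reality Criteria}

For a $d\times d$ unitary with eigenvalues $e^{i\theta_k}$, $|\theta_k|<\pi$, the operator pseudo-entropy is \cite{vsp}
\begin{equation}\label{eq:S}
S(U)=-\frac{\Tr(U\log U)}{\sqrt d}=\frac1{\sqrt d}\sum_k\big(\theta_k\sin\theta_k-i\theta_k\cos\theta_k\big).
\end{equation}
To an eigenvalue $-1$ we assign the mean of the two one-sided limits, which is zero. If an antiunitary operator commutes with $U$, the spectrum is closed under conjugation and $S(U)\ge0$. For a single operator the converse is false, as $U=iI_4$ shows. It becomes true for suitable families, because logarithms of eigenvalues are transcendental over the matrix entries.

\begin{definition}
A \emph{polynomial feature map} is a finite product $U(x)$ of fixed unitaries and gates $\exp(i\varphi(x)H)$, where each $H$ is a fixed Hermitian matrix and each $\varphi$ is a real polynomial in $x$.
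\end{definition}

We use the following case of a theorem of Ax \cite{ax}. If $f_1,\dots,f_N$, $N\ge1$, are holomorphic on a disc and linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(f_1,\dots,f_N,e^{f_1},\dots,e^{f_N})$ has transcendence degree at least $N+1$ over $\mathbb C$.

\begin{theorem}\label{thm:ax}
Let $U(x)$ be a polynomial feature map. If $\im S(U(x))$ is constant on a set of positive measure, then $\im\Tr U(x)$ is constant everywhere.
\end{theorem}

\begin{proof}
It suffices to treat one variable $t$. Indeed, Fubini's theorem then shows that each partial derivative of the real-analytic function $\im\Tr U$ vanishes on a set of positive measure, and hence identically.

The entries of $U(t)$ are linear combinations of finitely many functions $e^{iq(t)}$, where $q$ is a real polynomial with $q(0)=0$. Let $q_1,\dots,q_N$ be a basis of the additive group these polynomials generate. We may assume $N\ge1$. Off a discrete set of $t$, the eigenvalues are locally holomorphic, and each is either identically $-1$ or different from $-1$. Choose a disc centered on the real axis, meeting the given set in positive measure, on which the phases $\theta_k$ are holomorphic. By the identity theorem, $\sum_k\theta_k\cos\theta_k$ equals a constant $c$ on the disc.

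Let $K$ be the field of meromorphic functions on the disc that are algebraic over $\mathbb C(e^{iq_1},\dots,e^{iq_N})$. It contains every $e^{i\theta_k}$ and has transcendence degree at most $N$. Choose a maximal family $\eta_1,\dots,\eta_L$ among the $\theta_k$ such that the $q_j$ and $\eta_l$ together are independent over $\mathbb Q$ modulo constants. Then $\theta_k=p_k(t)+\sum_l c_{kl}\eta_l$ with polynomials $p_k$ and rationals $c_{kl}$.

By Ax's theorem, $K(t,\eta_1,\dots,\eta_L)$ has transcendence degree at least $N+L+1$. So $t,\eta_1,\dots,\eta_L$ are algebraically independent over $K$. The polynomial
\[
P(z_0,\dots,z_L)=\sum_k\cos\theta_k\Big(p_k(z_0)+\sum_lc_{kl}z_l\Big)-c\;\in K[z_0,\dots,z_L]
\]
vanishes at $(t,\eta)$, and is therefore zero. Its formal derivatives vanish too, so
\[
\frac{d}{dt}\sum_k\sin\theta_k=\sum_k\theta_k'\cos\theta_k=\partial_0P(t,\eta)+\sum_l\eta_l'\,\partial_lP(t,\eta)=0 .
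\]
Analyticity extends this to the whole line.
\end{proof}

\begin{corollary}\label{cor:coset}
Let $G\subset\mathrm U(d)$, $d\ge2$, be a closed connected group acting irreducibly, and let $U$ be unitary. The following are equivalent.
(i) $S(gU)$ is real for a set of $g\in G$ of positive Haar measure.
(ii) Some antiunitary $J$ commutes with $U$ and with all of $G$.
(iii) $S(gU)\ge0$ for every $g\in G$.
\end{corollary}

\begin{proof}
Only (i)$\Rightarrow$(ii) needs proof. Finitely many charts $x\mapsto g_0\prod_je^{ix_jH_j}$ cover $G$. By Theorem \ref{thm:ax}, $\im\Tr(gU)$ is constant on one of them, and hence on $G$. The Haar mean of $g$ is zero, so $\Tr(gU)$ is always real.

Schur orthogonality now gives $\E(\Tr gU)^2=\E|\Tr gU|^2=1$. The left side would vanish if the representation were inequivalent to its conjugate. So some antiunitary $J$ commutes with $G$, and $\Tr(gU)=\overline{\Tr(gU)}=\Tr(gJUJ^{-1})$ for all $g$. Since $G$ spans all matrices, $U=JUJ^{-1}$.
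\end{proof}

\begin{remark}
For $G=\mathrm{SU}(2)^{\otimes n}$, the operator $J$ is unique up to a phase. It is the spin flip, $Y^{\otimes n}$ composed with complex conjugation. The unitaries commuting with it form an orthogonal group for even $n$ and a symplectic group for odd $n$, studied by Bullock and Brennen \cite{bullock}. Thus the reality result of \cite{vsp} extends from a group of dimension $3n$ to one of dimension $2^{n-1}(2^n-(-1)^n)$, and to no larger group. For $U\in\mathrm{SU}(4)$, condition (i) holds exactly when $U\in\mathrm{SU}(2)\otimes\mathrm{SU}(2)$.
\end{remark}

For Pauli rotations the criterion can be checked in polynomial time. Write a Pauli string as $P_j=i^{\alpha_j\cdot\beta_j}X^{\alpha_j}Z^{\beta_j}$ with $\alpha_j,\beta_j\in\{0,1\}^n$.

\begin{corollary}\label{cor:pauli}
Let $U(x)=\prod_{j=1}^N\exp(i\varphi_j(x)P_j)$, where the real polynomials $\varphi_j$ are independent over $\mathbb Q$ modulo constants. If the system
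\begin{equation}\label{eq:system}
\alpha_j\cdot u+\beta_j\cdot u'=1+\alpha_j\cdot\beta_j\pmod 2,\qquad j=1,\dots,N,
\end{equation}
has a solution, then $S(U(x))\ge0$ for all $x$. Otherwise $S(U(x))\notin\mathbb R$ for almost all $x$.
\end{corollary}

\begin{proof}
We have $\overline{iP_j}=(-1)^{1+\alpha_j\cdot\beta_j}iP_j$. Given a solution, $Z^uX^{u'}$ composed with complex conjugation therefore commutes with every gate.

If there is no solution, some set $E$ of equations sums to $0=1$. The product $M_E=\prod_{j\in E}iP_j$ is then a scalar with $\overline{M_E}=-M_E$, so it equals $\pm i$. Expand
\[
\im\Tr U(x)=\sum_E\im\Tr(M_E)\prod_{j\in E}\sin\varphi_j\prod_{j\notin E}\cos\varphi_j .
\]
These $2^N$ trigonometric products span the same space as the functions $\exp(i\sum_j\pm\varphi_j)$. Those exponents and their differences are nonconstant polynomials, so the products and the function $1$ are linearly independent. Hence $\im\Tr U$ is not constant, and Theorem \ref{thm:ax} applies.
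\end{proof}

Up to conjugation by Hadamard gates, the IQP operator of \cite{vsp} has this form. For $n\ge2$, its generators $Z_1$, $Z_2$, $Z_1Z_2$ demand $u_1'=u_2'=u_1'+u_2'=1$, which is impossible. Its pseudo-entropy is therefore non-real almost everywhere. The Amplitude circuit consists of real matrices, so its pseudo-entropy is always real. This proves both numerical observations.

\section{\label{sec:maps}Analyzing Feature Maps}

\subsection{The Difficulty of Reading Concentration from a Spectrum}

Let $\ket{\psi(x)}=U(x)\ket{0^n}$, and let $\kappa=|\langle\psi(x')|\psi(x)\rangle|^2$ for independent data points $x,x'$. Since $0\le\kappa\le1$, exponential concentration in the sense of \cite{thanasilp} is equivalent to $\Var\kappa=e^{-\Omega(n)}$.

For the Angle encoding with independent, identically distributed nondegenerate features, $\Var\kappa\le\E\kappa=\lambda^n$ with $\lambda<1$. This is known \cite{thanasilp}, and it already contradicts the hypothesis of \cite{vsp}, since $S$ is real there. No change of threshold repairs the hypothesis.

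\begin{proposition}\label{prop:blind}
Let $U(x)$ be any feature map on $n$ qubits, let $d=2^{n+1}$, and let $\zeta^{d-2}=1$. There is a special unitary feature map on $n+1$ qubits with the same kernel and with spectrum $i,-i,\zeta,\dots,\zeta$ at every $x$.
\end{proposition}

\begin{proof}
Let $C(x)$ be the controlled $U(x)$. Let $V$ map $\ket{0,0^n}\mapsto\ket{1,0^n}\mapsto-\ket{0,0^n}$ and multiply the orthogonal complement by $\zeta$. Then $C(x)VC(x)^\dagger$ has the stated spectrum and sends $\ket{0,0^n}$ to $\ket1\ket{\psi(x)}$.
\end{proof}

Taking $\zeta=1$ gives $\im S=0$. Taking $\zeta$ adjacent to $-1$ gives $|\im S|=(\pi-o(1))\sqrt d$, which is asymptotically the largest possible value. Every kernel occurs at both extremes, so the states themselves must be analyzed.

One overlap is enough for lower bounds. The identity for the mean below appears in K\"ubler, Buchholz, and Sch\"olkopf \cite{kubler}, and related transfers of variance appear in Kairon, J\"ager, and Krems \cite{kairon}.

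\begin{lemma}\label{lem:overlap}
If $f(x)=|\langle\xi|\psi(x)\rangle|^2$ for a fixed unit vector $\xi$, then $\E\kappa\ge(\E f)^2$ and $\Var\kappa\ge(\Var f)^2$.
\end{lemma}

\begin{proof}
Write $\ket{\psi(x)}\bra{\psi(x)}=\rho+\sigma_x$ with $\E\sigma_x=0$. Then $\E\kappa=\Tr\rho^2\ge\bra\xi\rho\ket\xi^2$. Moreover, $\kappa-\E\kappa$ is the sum of the uncorrelated terms $\Tr\rho\sigma_x$, $\Tr\rho\sigma_{x'}$ and $\Tr\sigma_x\sigma_{x'}$. The last has variance $\Tr\mathcal C^2$, where $\mathcal C$ is the covariance operator of $\sigma_x$ in the Hilbert--Schmidt space. Finally, $\Tr\mathcal C^2\ge\|\mathcal C\|^2\ge(\Var f)^2$.
\end{proof}

\subsection{The IQP Encoding as a Superposition of Product States}

Put $y_j=\pi-x_j$ and fix $\gamma>0$. The encoding with $r$ layers is
\begin{equation}\label{eq:iqp}
\ket{\psi(x)}=\big(D(x)H^{\otimes n}\big)^r\ket{0^n},\qquad
D(x)=\exp\Big(i\sum_jx_jZ_j+2i\gamma\sum_{j<l}y_jy_lZ_jZ_l\Big).
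\end{equation}
Call its kernel $\kappa_r$. The standard choice \cite{havlicek} is $r=2$, $\gamma=1/2$. The map of \cite{vsp}, which runs over ordered pairs, has the kernel $\kappa_1$ with $\gamma=1$.

Throughout, the $y_j$ are independent with a common density $p$ of bounded variation, supported in $[-B,B]$. We write $y$ for one coordinate, $\bm y$ for the vector, $\mu=\E y$ and $v=\E y^2$. Constants may depend on $r$, $\gamma$ and $p$, and $n$ is large.

\begin{theorem}\label{thm:main}
Fix $r\ge1$ and put $m=\lceil r/2\rceil$. If $p$ is even or $\mu\ne0$, then
\[
\E\kappa_r\ge c\,n^{-2m}.
\]
If, in addition, $p$ is bounded away from zero near $0$, then
\[
\Var\kappa_r\ge c\,n^{-5m-12}.
\]
In particular, for $x$ uniform on $[0,2\pi]^n$, the kernel is not exponentially concentrated at any fixed depth.
\end{theorem}

For the depths used in practice, the exponent of the mean is exact.

\begin{theorem}\label{thm:exact}
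Let $\Gamma_1=|\bm y|^2|\bm y'|^2-(\bm y\cdot\bm y')^2$ and $\Gamma_2=|\bm y|^2|\bm y'|^2$. For every $p$ as above and $r=1,2$, we have $4\gamma^2\Gamma_r\kappa_r\to1$ in probability. Moreover,
\[
\E\kappa_1\sim\frac1{4\gamma^2(v^2-\mu^4)\,n^2},\qquad
\E\kappa_2\sim\frac1{4\gamma^2v^2n^2},\qquad \Var\kappa_1=\Theta(n^{-5}).
\]
\end{theorem}

Both proofs start from the fact that the couplings $y_jy_l$ have rank one. Set
\[
A_Z=\sum_jy_jZ_j,\quad A_X=\sum_jy_jX_j,\quad T=\sum_jy_j,\quad a=\frac1{2\gamma},\quad F(u)=e^{i\gamma(u-a)^2}.
\]
Completing the square shows that $D(x)=F(A_Z)$ up to a phase. Up to a phase and a fixed unitary, neither of which affects the kernel,
\begin{equation}\label{eq:state}
\ket\psi=\cdots F(A_Z)F(A_X)F(A_Z)\ket\Omega\quad(r\text{ factors}),\qquad\ket\Omega=\ket+^{\otimes n}.
\end{equation}

The Hubbard--Stratonovich transformation \cite{hubbard} is the Fresnel integral
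\[
F(u)=\int w(s)e^{isu}\,ds,\qquad w(s)=\frac{e^{i\pi/4}}{\sqrt{4\pi\gamma}}\,e^{-is^2/(4\gamma)-ias}.
\]
It writes each layer as an integral of product gates. The resulting product states are $\bigotimes_i\phi_s(y_i)$, where
\[
\phi_s(y)=\cdots e^{is_3yZ}e^{is_2yX}e^{is_1yZ}\ket+ .
\]
Odd indices belong to $Z$ and even indices to $X$.

We need absolutely convergent versions of the integral. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For $R\ge1$ put
\[
w_{u_0,R}(s)=w(s)\,\chi\Big(\frac{s-s_0}{4\gamma R}\Big),\qquad s_0=2\gamma(u_0-a).
\]
This weight has $L^1$ norm $O(R)$, and for every fixed $N$,
\begin{equation}\label{eq:cutoff}
\int w_{u_0,R}(s)e^{isu}\,ds=F(u)+O(R^{-N})\qquad\text{uniformly for }|u-u_0|\le R .
\end{equation}
Indeed, wherever the cutoff differs from $1$, the phase has derivative of modulus at least $|s-s_0|/(4\gamma)\ge R$. Repeated integration by parts gives the claim.

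Call a quantity \emph{negligible} if it is $O(n^{-N})$ for every $N$, and put $\Delta=n^{-1/2}\log^2n$. Two choices of weight recur.

The \emph{global weight} $w_{0,Bn}$ reproduces $F(A_Z)$ and $F(A_X)$ with negligible error in operator norm. Multiplied by $a+s/(2\gamma)$, it reproduces $A_ZF(A_Z)$ in the same way.

The \emph{narrow weight} $w_{T,R_*}$, with $R_*=n^{1/(10r)}$, reproduces $F(A_X)$ with negligible error on any product state whose odd variables are at most $\Delta$ in modulus. In such a state each qubit is found in $\ket-$ with probability $O(\Delta^2)$. By the Chernoff bound, fewer than $R_*/(2B)$ qubits are found there, except with negligible probability. This gives $|A_X-T|\le R_*$.

We also use Hoeffding's inequality on a grid. Consider a sum of $n$ bounded independent terms that are Lipschitz in finitely many parameters of polynomial size. Outside an event of negligible probability, it lies within $\sqrt n\log n$ of its mean for all parameter values at once.

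\subsection{One and Two Layers}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Expand both states with global weights. Let $s,t$ be the variables of the first layers and $s_2,t_2$ those of the second, with $s_2=t_2=0$ when $r=1$. Each qubit contributes
\begin{equation}\label{eq:site}
e^{i\vartheta}\big(\cos sy\,\cos ty'+e^{-2i\vartheta}\sin sy\,\sin ty'\big),\qquad\vartheta=s_2y-t_2y'.
\end{equation}
The modulus is at most $1-\frac12(|\sin sy|-|\sin ty'|)^2$. Its expectation is thus at most $1-\frac12\Var|\sin sy|-\frac12\Var|\sin ty'|$.

The function $\Var|\sin sy|$ is continuous and positive for $s\ne0$. It is asymptotic to $s^2\Var|y|$ at zero, and tends to $\frac12-\frac4{\pi^2}>0$ at infinity by the Riemann--Lebesgue lemma. It is therefore at least $c\min(1,s^2)$. By independence and Markov's inequality, the region $\max(|s|,|t|)>\Delta$ contributes negligibly outside an event of negligible probability. We discard such events from now on.

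Restoring the second layers, we obtain, up to a negligible error,
\begin{equation}\label{eq:near}
\langle\psi'|\psi\rangle=\int_{-\Delta}^{\Delta}\!\int_{-\Delta}^{\Delta}w(s)\overline{w(t)}\,K(s,t)\,ds\,dt .
\end{equation}
Here $K=\bra\Omega e^{-itA_Z'}Ve^{isA_Z}\ket\Omega$, with $V=I$ for $r=1$ and $V=F(A_X')^\dagger F(A_X)$ for $r=2$. Since $|K|\le1$, we have $\kappa_r=O(\Delta^4)$.

For $r=1$,
\[
K=\prod_i\cos(sy_i-ty_i')=e^{-|s\bm y-t\bm y'|^2/2}\big(1+O(n\Delta^4)\big).
\]
Because $v>\mu^2$, the Gram matrix of $\bm y,\bm y'$ has both eigenvalues of order $n$. Also $4\pi\gamma\,w(s)\overline{w(t)}=1-ia(s-t)+O(\Delta^2)$, and the linear term integrates to zero against the Gaussian. The Gaussian integral is $2\pi/\sqrt{\Gamma_1}$, so
\[
\kappa_1=\frac{1+O(n^{-1}\log^8n)}{4\gamma^2\Gamma_1}.
\]
Now $\Gamma_1/n^2$ is a polynomial in three empirical means of bounded variables, with limit $v^2-\mu^4$. Its linearization is the empirical mean of $vy^2+vy'^2-2\mu^2yy'$, up to a constant, and this variable has positive variance. So $n^2\kappa_1$ has the stated limit and variance $\Theta(1/n)$.

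For $r=2$, the event $|T|<n^{1/4}$ has probability $O(n^{-1/4})$ by the Berry--Esseen theorem. It contributes $O(n^{-1/4}\Delta^4)=o(n^{-2})$ to the mean. Off this event, expand $V$ with narrow weights, so that $|s_2|\ge\gamma n^{1/4}$. The bracket in \eqref{eq:site} equals
\[
1-\tfrac12(s^2y^2+t^2y'^2)+st\,yy'e^{-2i\vartheta}+O(\Delta^4).
\]
Bounded variation gives $\E\,yy'e^{-2i\vartheta}=O(1/|s_2|)$ for fixed $s_2,t_2$. By Hoeffding's inequality, the sum of these terms over the qubits is uniformly $O(n^{3/4})$. The narrow weights have total mass $O(n^{1/10})$, and so
\[
K=F(T)\overline{F(T')}\,e^{-(s^2|\bm y|^2+t^2|\bm y'|^2)/2}+O(n^{-1/8}).
\]
Inserting this in \eqref{eq:near} gives $\kappa_2=(1+o(1))/(4\gamma^2\Gamma_2)$ uniformly, and the remaining claims follow.
\end{proof}

\begin{remark}
For uniform data on $[0,2\pi]^n$ and $\gamma=1/2$, both means are asymptotic to $9/(\pi^4n^2)$. This expression first exceeds $2^{-n}$ at $n=11$, which may explain why small instances look exponential.
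\end{remark}

\subsection{Any Fixed Number of Layers}

From three layers on, later rotations can undo earlier ones. Many values of $s$ then return the state to $\ket\Omega$, and their contributions could cancel. We isolate one contribution by correlating the amplitude with its phase.

The first step is to see that an alternating word with no small angle cannot return. Put $e(s)=\E|\langle-|\phi_s(y)\rangle|^2$. The following is an elementary inequality of Tur\'an type; see Nazarov \cite{nazarov} for the general theory.

\begin{lemma}\label{lem:word}
If $1\le q\le r$, $0<\epsilon\le1$, and $|t_j|\ge\epsilon$ for $j=1,\dots,q$, then $e(t_1,\dots,t_q)^{1/2}\ge c\,\epsilon^{2^r}$.
\end{lemma}

\begin{proof}
A final $X$ rotation does not change $e$, so assume $q$ is odd. Inserting eigenbases gives
\[
f(y)=\langle-|\phi_t(y)\rangle=\sum_{\sigma\in\{\pm1\}^q}c_\sigma e^{iy\,\sigma\cdot t},\qquad|c_\sigma|=2^{-(q+1)/2}.
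\]
The largest frequency $\omega_*=\sum_j|t_j|$ occurs once, and every other frequency $\omega$ is at most $\omega_*-2\epsilon$.

Since $p$ has bounded variation, it is bounded away from zero on some interval $I$. Put $h_0=\min(1,2^{-r-1}|I|)$. For each other frequency $\omega$, take $h=\min(h_0,\pi/(\omega_*-\omega))$ and apply $f\mapsto f(\cdot+h)-e^{i\omega h}f$. This removes the frequency $\omega$ and multiplies the top coefficient by a number of modulus at least $\epsilon h_0$. After fewer than $2^r$ steps, what remains has constant modulus at least $c\,\epsilon^{2^r}$. Its $L^2$ norm on the left half of $I$ is at most $2^{2^r}\|f\|_{L^2(I)}$.
\end{proof}

Now let $r=2k+1$, so that $m=k+1$. Changing the signs of $y$ and $a$ if necessary, assume $\mu\ge0$. Put $T_0=n\mu$ if $\mu>0$, and $T_0=\sqrt n$ if $p$ is even. With $\delta=1/(30r)$, define
\[
g(u)=\overline{F(u)}^{\,k}\chi\Big(\frac{u-T_0}{\delta T_0}\Big).
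\]
Then $|g|\le1$. Also $\E|g(T)|\ge c$, by the law of large numbers or the central limit theorem.

\begin{proposition}\label{prop:return}
Under the first hypothesis of Theorem \ref{thm:main}, for odd $r$ and $b\in\{0,1\}$,
\[
I_b:=\E\big[g(T)\bra\Omega A_Z^b\ket\psi\big]=a^b\Big(\frac{e^{i\pi/4}}{\sqrt{2\gamma vn}}\Big)^{m}\big(\E|g(T)|+o(1)\big).
\]
\end{proposition}

\begin{proof}
For $0\le l\le2^r$ define the increasing scales $\epsilon_l=n^{-2^{-(r+1)l}/4}$, so that $\epsilon_{l+1}^{2^r}=\epsilon_l^{1/2}$. Let $\eta>0$ be the constant with $\epsilon_{2^r}=n^{-\eta}$. Call an even index $j$ \emph{calm} if $e(s_1,\dots,s_{j-1})\le n^{-\eta}$.

\emph{Step 1: expansion.} Expand the layers in order. At a calm index use $w_{T_0,3\delta T_0}$, and at every other index use the global weight. Include the factor $(a+s_r/(2\gamma))^b$ in the last weight. Let $W(s)$ be the product of the weights. It does not depend on the data, and its $L^1$ norm is polynomial in $n$. On its support,
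\begin{equation}\label{eq:window}
|s_j-2\gamma T_0|\le26\gamma\delta T_0\qquad\text{for every calm }j .
\end{equation}

We check that the error at a calm index is negligible in expectation. Where $g(T)\ne0$, we have $|T-T_0|\le2\delta T_0$. By \eqref{eq:cutoff}, it suffices to show that $|T-A_X|>\delta T_0$ has negligible probability, taken over both the data and an $X$ measurement of the current product state.

Write $T-A_X=2\sum_iy_i\nu_i$, where $\nu_i$ indicates the outcome $\ket-$. The terms are independent and bounded, and $\E\nu_i\le n^{-\eta}$, so the variance is $O(n^{1-\eta})$. If $\mu>0$, the mean is $O(n^{1-\eta})=o(T_0)$. If $p$ is even, the mean is zero, because $\phi_s(-y)=\overline{\phi_s(y)}$. Bernstein's inequality gives the claim in both cases.

Write $g(u)=\int\hat g(\tau)e^{-i\tau u}\,d\tau$. The norm $\|\hat g\|_1$ is polynomial in $n$. Up to a negligible error,
\begin{equation}\label{eq:master}
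I_b=\iint W(s)\,\hat g(\tau)\,M(s,\tau)^n\,ds\,d\tau,\qquad M(s,\tau)=\E\big[e^{-i\tau y}\langle+|\phi_s(y)\rangle\big].
\end{equation}
When $k\ge1$, the phase in the integral for $\hat g$ is stationary only at $\tau=2k\gamma(u-a)$. Integration by parts shows that $\hat g$ has negligible mass outside the range
\begin{equation}\label{eq:tau}
\tau\ge2k\gamma(1-3\delta)T_0 .
\end{equation}

\emph{Step 2: only small odd variables contribute.} Suppose that $W(s)\ne0$, that \eqref{eq:tau} holds if $k\ge1$, and that $|M(s,\tau)|\ge1-n^{-1}\log^2n$. We claim that every odd variable is at most $\Delta$ in modulus. Since $|M|^2\le1-e(s)$, we know that
\begin{equation}\label{eq:e}
e(s)\le2n^{-1}\log^2n .
\end{equation}

There are $2^r-1$ nonempty subset sums of the $s_j$. Hence one of the $2^r$ intervals $(\epsilon_l,\epsilon_{l+1}]$ contains none of their moduli. Fix this $l$, and call a sum \emph{small} if its modulus is at most $\epsilon_l$.

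Read the rotations in order while keeping a list, which starts empty. An $X$ rotation that meets an empty list acts on $\ket+$ as the phase $e^{is_jy}$; record its index in a set $J$. Any other rotation is merged with the last entry if their axes agree, and is appended otherwise. The last entry is then deleted if its angle is small.

At every stage the list is an alternating word that starts with $Z$ and whose angles exceed $\epsilon_{l+1}$ in modulus. Each deletion costs at most $B\epsilon_l$ in norm. So the list and the recorded phases reproduce the current state to within $rB\epsilon_l$, uniformly in $y$. In particular, every index in $J$ is calm.

If the final list were nonempty, Lemma \ref{lem:word} would give
\[
e(s)^{1/2}\ge c\,\epsilon_l^{1/2}-rB\epsilon_l\ge\tfrac c2\,n^{-1/8},
\]
contrary to \eqref{eq:e}. So it is empty, and $M=\E e^{i(\tau_*-\tau)y}+o(1)$ with $\tau_*=\sum_{j\in J}s_j$. The characteristic function of a density is bounded away from $1$ in modulus outside $[-1,1]$. Thus $|\tau-\tau_*|\le1$. For $k\ge1$, \eqref{eq:window} and \eqref{eq:tau} now give
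\[
k(1-3\delta)\le|J|(1+13\delta)+o(1),
\]
which forces $|J|=k$. For $k=0$ this equality is trivial.

The list is therefore empty before and after each odd rotation. So every odd variable is small, and every even variable is at least $\gamma T_0$ by \eqref{eq:window}.

Let $s_{\rm o}$ be the vector of odd variables. Since $Z$ exchanges $\ket+$ and $\ket-$, Taylor expansion in $s_{\rm o}$ gives, uniformly in the even variables,
\begin{equation}\label{eq:taylor}
\langle+|\phi_s(y)\rangle=e^{iy\sum_{j\text{ even}}s_j}\Big(1-\frac{y^2}2|s_{\rm o}|^2-y^2\!\!\sum_{j<j'\text{ odd}}\!\!s_js_{j'}e^{-2iy\omega_{jj'}}+O(|s_{\rm o}|^4)\Big).
\end{equation}
Here $\omega_{jj'}=s_{j+1}+s_{j+3}+\dots+s_{j'-1}\ge\gamma T_0$. Bounded variation gives $\E y^2e^{-2iy\omega}=O(1/\omega)$. Hence $e(s)=(v+o(1))|s_{\rm o}|^2$, and \eqref{eq:e} proves the claim.

\emph{Step 3: evaluation.} By Step 2, we may restrict $s_{\rm o}$ in \eqref{eq:master} to the cube $Q=[-\Delta,\Delta]^m$, since $|M|^n\le e^{-\log^2n}$ on the remaining relevant region. On $Q$ every even index is calm, and the global weight equals $w$. Reversing Step 1 for the even layers gives, up to a negligible error,
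\begin{equation}\label{eq:cube}
I_b=\int_Q\Big(a+\frac{s_r}{2\gamma}\Big)^b\prod_{j\text{ odd}}w(s_j)\;\E\big[g(T)K(s_{\rm o})\big]\,ds_{\rm o},
\end{equation}
where
\[
K(s_{\rm o})=\bra\Omega e^{is_rA_Z}F(A_X)\cdots F(A_X)e^{is_1A_Z}\ket\Omega .
\]

Outside an event of negligible probability, both $|\bm y|^2-nv$ and $\sum_iy_i^2e^{-2iy_i\omega}$ are $O(\sqrt n\log n)$, uniformly for $\gamma T_0\le\omega\le n^2$. Fix such data with $g(T)\ne0$, and expand the $k$ factors $F(A_X)$ with narrow weights. The even variables then lie in $[\gamma T_0,3\gamma T_0]$. Multiplying \eqref{eq:taylor} over the qubits gives
\[
\prod_i\langle+|\phi_s(y_i)\rangle=e^{iT\sum_{j\text{ even}}s_j}\,e^{-nv|s_{\rm o}|^2/2}+O(n^{-1/2}\log^5n).
\]
The narrow weights have total mass $O(n^{1/20})$, so by \eqref{eq:cutoff},
\[
K(s_{\rm o})=F(T)^k\,e^{-nv|s_{\rm o}|^2/2}+O(n^{-1/3}).
\]
The phase $F(T)^k$ cancels against that of $g(T)$. The cube has volume $O(n^{-m/2}\log^{2m}n)$, and $w=w(0)(1+o(1))$ on it. Thus \eqref{eq:cube} equals $a^bw(0)^m(2\pi/(nv))^{m/2}(\E|g(T)|+o(1))$, as claimed.
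\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Lemma \ref{lem:overlap} to $\Omega$ and to $\xi_1$, where $\xi_i=Z_i\Omega$. These are eigenvectors of $A_X$, so a final factor $F(A_X)$ does not change the moduli of their overlaps with $\psi$. It therefore suffices to estimate those overlaps for odd $r$.

Proposition \ref{prop:return} gives $\E|\langle\Omega|\psi\rangle|^2\ge|I_0|^2\ge cn^{-m}$. This proves the bound on the mean.

Next, $\bra\Omega A_Z\ket\psi=\sum_iy_i\langle\xi_i|\psi\rangle$. By symmetry among the qubits, $|I_1|\le Bn\,\E|\langle\xi_1|\psi\rangle|$. Hence $f=|\langle\xi_1|\psi\rangle|^2$ has mean $\bar f\ge cn^{-m-2}$.

If $y_1=0$, the first qubit stays in $\ket+$ and $f=0$. The derivative of each layer with respect to $y_1$ has norm $O(n)$, so $f\le Cn^2y_1^2$. Since $p$ is bounded away from zero near $0$, the event $f\le\bar f/4$ has probability at least $c\bar f^{1/2}/n$. Thus $\Var f\ge c\bar f^{5/2}/n$, and
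\[
\Var\kappa_r\ge c\,\bar f^{\,5}/n^2\ge c\,n^{-5m-12}.\qedhere
\]
\end{proof}

The two encodings therefore behave in the opposite way to the prediction of \cite{vsp}. The Angle map has real pseudo-entropy and concentrates exponentially. The IQP map has non-real pseudo-entropy almost everywhere and does not.

\section{\label{sec:compare}Comparison with Existing Methods}

\subsection{Antiunitary Symmetry}

Guo, He, and Zhang \cite{guo} used pseudo-Hermiticity to construct transition matrices with real pseudo-entropy. Zeier and Schulte-Herbr\"uggen \cite{zeier} gave linear tests for the invariant bilinear forms of a control system, and \eqref{eq:system} is a test of that kind for Pauli generators. Such symmetries give sufficient conditions for real values. Theorem \ref{thm:ax} supplies necessity, from one scalar equation on a set of positive measure.

\subsection{Bandwidth and Structured Kernels}

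Shaydulin and Wild \cite{shaydulin} and Canatar et al.\ \cite{canatar} slow the decay of a kernel by rescaling the data. Tekeli \cite{tekeli} and Toufah, Kadim, and El Hafidi \cite{toufah} derive Gaussian approximations of the ZZ kernel at small bandwidth. Henderson et al.\ \cite{henderson} avoid concentration with group-structured data, and Sarkar et al.\ \cite{sarkar} with Rydberg dynamics. Theorems \ref{thm:main} and \ref{thm:exact} apply to the unmodified IQP circuit, at fixed bandwidth and on independent features. They raise the lower bound on the mean from $2^{-n}$ to an inverse polynomial.

\subsection{Expressibility}

Sim, Johnson, and Aspuru-Guzik \cite{sim} measure expressibility by comparing the law of $\kappa$ with that of Haar-random states, for which $\E\kappa=2^{-n}$. By Theorem \ref{thm:main}, the IQP ensemble exceeds this value by a factor of at least $2^n/\mathrm{poly}(n)$ at every fixed depth. It is therefore far from Haar-random in the sense needed for expressivity-induced concentration \cite{thanasilp}.

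\section{\label{sec:discussion}Discussion}

For the circuit families of Section \ref{sec:real}, a real operator pseudo-entropy is equivalent to an antiunitary symmetry. It places no constraint on the kernel. The fully entangled IQP kernel is instead governed by the rank-one form of its couplings, which leaves an inverse-polynomial overlap with a fixed state.

The absence of exponential concentration does not imply good learning. For two layers, the leading term of the kernel depends only on the norms of $\bm y$ and $\bm y'$. Polynomially many measurements resolve this term, but it carries little information about the data.

Several questions remain. We have not proved a matching upper bound for $r\ge3$, and we conjecture that $\E\kappa_r=n^{-2\lceil r/2\rceil+o(1)}$. The variance exponent in Theorem \ref{thm:main} is not optimal, as the case $r=1$ shows. That theorem omits asymmetric densities with $\mu=0$, and its variance bound needs mass near $x=\pi$. Finally, the proofs use independent features, all-to-all coupling and fixed depth. It would be useful to find the depth, as a function of $n$, at which exponential concentration begins.

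\end{document}
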